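\documentclass[a4paper,USenglish]{lipics-v2019}

\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\EXPTIME}{\textsc{ExpTime}}
\newcommand{\TOWER}{\textsc{Tower}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vass}{\mathcal{A}}
\newcommand{\machine}{\mathcal{M}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expected}{\mathbb{E}}
\newcommand{\gain}{\textsc{Gain}}
\newcommand{\limavg}{\textsc{LimAvg}}
\newcommand{\Win}{\textsc{Win}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Qrnd}{Q_{\mathrm{rnd}}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Rep}{\mathsf{Repeat}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Simul}{\mathsf{Sim}}
\newcommand{\Loop}[1]{\textbf{loop}\,\{#1\}}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}
\newcommand{\keyIdeas}{\subparagraph*{Key ideas.}}

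\nolinenumbers
\hideLIPIcs

\title{Long-Run Problems for Vector Addition Systems with Choice and Chance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Long-Run Problems for VASS with Choice and Chance}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
A vector addition system with states (VASS) is a finite graph whose transitions add integer vectors to counters.
An infinite path is valid if no counter ever becomes negative.
We study VASS in which some transitions are selected by a controller, some at random, and some by an adversary.
These are the multi-dimensional stochastic energy games; without the adversary they are the VASS Markov decision processes (MDPs).
The value of such a system is the probability of a valid path that the controller can guarantee.
Algorithms for the value were known for one counter, and for many counters when either choice or chance is absent.
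We settle the general case, and show that
(a)~in every dimension the value can be approximated with any relative error, also when validity is combined with a parity condition and with several long-run average constraints;
(b)~deciding whether the value is positive is \TOWER-complete, and it is \TOWER-hard to distinguish the value $0$ from a value close to $1$ even without an adversary, so that almost-sure termination of VASS MDPs is decidable and \TOWER-complete; and
(c)~exact analysis is impossible even without choice: the expected long-run average problem for probabilistic VASS under the relaxed semantics, left open by Chatterjee, Henzinger and Otop, is undecidable with two counters.
\end{abstract}

\section{Introduction}

\subparagraph*{VASS with choice and chance.}
A \emph{vector addition system with states (VASS)} is a finite directed graph whose transitions add integer vectors to $k$ counters.
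In an integer-valued VASS the counters are unconstrained.
In a natural-valued VASS, the model that corresponds to Petri nets, an infinite path is \emph{valid} only if no counter becomes negative along it.
Depending on the state, the next transition may be selected by a controller (Max), by an adversary (Min), or at random from a fixed distribution.
We speak of a \emph{VASS game} in general, of a \emph{VASS MDP} if there is no adversary, and of a \emph{probabilistic VASS} if all states are random.

\subparagraph*{The model in verification.}
The model has two standard readings.
If the counters are resources, then validity is the multi-dimensional \emph{energy objective}~\cite{CDHR10}: no resource may run out.
If the counters abstract the variables of a probabilistic program with nondeterminism, then the program \emph{terminates} when a counter becomes negative~\cite{BCKNV19,AK23}, and one asks whether it terminates almost surely under every scheduler.
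Both readings concern the same number, the \emph{value}, which is the probability of a valid path that Max can guarantee.

\subparagraph*{Previous results.}
The value is well understood once one ingredient is removed.
\begin{itemize}
\item \emph{Without chance.} If Max selects all transitions, the problem is \EXPSPACE-complete by the methods of~\cite{Lipton76,Rackoff78}.
With an adversary it is decidable~\cite{BJK10} and $2$-\EXPTIME-complete~\cite{CS14,JLS15}, also in the presence of a parity condition~\cite{AMSS13,CJLS17}.
\item \emph{Without choice.} For probabilistic VASS, almost-sure termination is decidable and the value can be approximated~\cite{BKKNK14}.
\item \emph{With one counter.} Almost-sure termination is decidable and the value can be approximated, for MDPs and for games~\cite{BBEKW10,BBEK13}. Approximation extends to parity conditions~\cite{DM23}.
\end{itemize}
When choice, chance and several counters are all present, we know of no earlier algorithm that approximates the value or decides whether it is positive.

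\subparagraph*{Long-run averages and the relaxed semantics.}
Our starting point is the work of Chatterjee, Henzinger and Otop~\cite{CHO20} on long-run averages of counter values, which treats choice and chance separately.
For natural-valued VASS with choice, they show that bounding these averages is undecidable.
For natural-valued probabilistic VASS, they introduce the \emph{relaxed semantics}, which conditions the probability measure on validity.
They prove that comparing the resulting expected averages with thresholds is \EXPSPACE-hard, and leave decidability open.
We answer that question.
Our main subject is the more basic question that appears when their two models are combined: can the controller give the conditioning event a positive probability, and how large can this probability be?

\subparagraph*{Motivating examples.}
Two examples show why average updates do not determine the value.
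First, let two counters be updated by $(1,-1)$ or by $(-1,1)$ in every step.
If Max selects the update, he alternates and survives forever.
If a fair coin selects it, the average update is again zero, but the system terminates almost surely from any initial values.

Second, let $M$ tokens be stored in two buffers.
Max moves tokens one at a time from one buffer to the other, and earns one unit of money for each.
To reverse the direction he pays a geometrically distributed fee with mean $2^b$.
If $M>2^b$ and his initial balance is large, he stays solvent with probability close to $1$.
If $M\le 2^b$, he is almost surely ruined, whatever his balance.
Thus the law of large numbers compares a counter \emph{exactly} with an exponentially large number.
Our lower bound iterates this effect.

\subparagraph*{Our contributions.}
\begin{enumerate}
\item The value of a VASS game can be approximated with any relative error, and hence its positivity is decidable (Theorem~\ref{th:upper}).
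This holds also if Max must satisfy a parity condition and keep the long-run averages of several transition rewards above given thresholds.
The running time is a tower of exponentials of height $O(k)$.

\item The tower cannot be avoided (Theorem~\ref{th:tower}).
Positivity of the value is \TOWER-complete for VASS games and for VASS MDPs, and so is almost-sure termination of VASS MDPs.
Hardness holds under the promise that the value is either $0$ or close to $1$.
In dimension $3h+12$ the problem is $h$-\EXPSPACE-hard, so the height of the tower is optimal up to a constant factor.

\item The expected multi-dimensional average problem under the relaxed semantics is undecidable for probabilistic VASS with two counters (Theorem~\ref{th:undecidable}).
This solves the open problem of~\cite{CHO20}.
\end{enumerate}

\subparagraph*{Related works.}
For VASS MDPs, the works~\cite{BCKNV19,AK23,Ajdarow26} study how the termination time grows with the initial counter values.
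The works~\cite{BKKN15,ACMSS16} use a different semantics, in which random transitions that would make a counter negative are disabled and the remaining probabilities are rescaled.
There, almost-sure reachability in MDPs is undecidable in general~\cite{ACMSS16}.
Exact threshold questions for one-counter MDPs are at least as hard as the Positivity problem for linear recurrences~\cite{PB24}.

Our proofs use several known ideas.
The upper bound uses end components~\cite{deAlfaro97}, value classes~\cite{CdAH05}, the induction on the choices of the adversary from~\cite{BJK10,CDHR10,GK23}, and the induction on the number of small counters from~\cite{Rackoff78,BJK10}.
Alternating between a strategy that is good on average and one that repairs deviations is familiar from beyond worst-case synthesis~\cite{CR15}.
The new part is the characterization, with elementary bounds, of the ways in which an MDP can survive forever (Section~\ref{s:mdp}).
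The lower bound uses complementary counters~\cite{Lipton76}, weak exponentiation~\cite{HP79}, and the idea of~\cite{CLLLM19} that one counter can certify many zero tests at once.
In~\cite{CLLLM19} the certificate is checked by a reachability condition.
We have no such condition, and the new part is a hierarchy of random fees that replaces it.
The cancellation in the undecidability proof is a weighted relative of Jan\v{c}ar's technique for bisimilarity~\cite{Jancar95}, and geometric stopping was used by Gamarnik~\cite{Gamarnik02} to make halting visible in an exact probability.

\section{Preliminaries}

We write $\vec{x}[i]$ for the $i$-th entry of a vector, $\vec{x}|_I$ for its restriction to a set $I$ of coordinates, and $\|\vec{x}\|$ for its maximum norm.
Vectors are compared entrywise.
Let $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$.
A quantity is \emph{elementary in $n$} if it is at most $\exp_c(n)$ for an absolute constant $c$; in particular, $c$ does not depend on the dimension.
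The class $h$-\EXPSPACE{} consists of the problems decidable in space $\exp_h(\mathrm{poly}(n))$.
The class \TOWER{} consists of the problems decidable in time $\exp_{g(n)}(1)$ for an elementary function $g$, and completeness for it refers to elementary reductions~\cite{Schmitz16}.

We use two facts on linear systems~\cite[Chapters 10 and 17]{Schrijver86}.
\begin{description}
\item[(L1)] A solvable system of rational linear equations and inequalities has a rational solution of polynomial bit size.
\item[(L2)] If an integer system $A\vec{z}=\vec{c}$ with $d$ unknowns has an integer solution, then it has one of norm at most $(d+1)\Delta$, where $\Delta$ is the largest absolute value of a subdeterminant of the matrix $(A\ \vec{c})$.
\end{description}

\subsection{Vector addition systems with states (VASS)}

A $k$-dimensional VASS has a finite set $Q$ of states and a finite set $\delta$ of transitions.
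Each transition $e$ has a source state, a target state, and an \emph{update} $\vec{v}_e\in\Z^k$.
Parallel transitions are allowed, and every state has an outgoing transition.
The $k$ coordinates are the \emph{counters}.

\subparagraph*{Plays and validity.}
The \emph{gain} of a finite path is the sum of its updates.
A \emph{play} $\pi$ is an infinite path, and $\gain_t(\pi)$ is the gain of its first $t$ transitions.
The play is \emph{valid with credit} $\vec{x}\in\N^k$ if $\vec{x}+\gain_t(\pi)\ge\vec{0}$ for all $t$; otherwise it \emph{terminates}.
For a number $N$, ``credit $N$'' means the credit $(N,\ldots,N)$.

\subparagraph*{Register machines.}
A register machine has finitely many locations, among them an initial and a halting one, and registers over $\N$ that start at $0$.
Each non-halting location carries an \emph{increment} ``add $1$ to $c$ and go to $\ell'$'' or a \emph{conditional} ``if $c>0$, subtract $1$ from $c$ and go to $\ell'$, else go to $\ell''$''.
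Halting is undecidable with two registers~\cite{Minsky67}.
With three registers, a halting Turing machine computation in space $S$ can be simulated in $2^{O(S)}$ steps~\cite{Minsky67,FMR68}.

\subsection{Probabilistic semantics}

\subparagraph*{Games and strategies.}
A \emph{VASS game} $\vass$ is a VASS whose states are partitioned into states of Max, states of Min, and a set $\Qrnd$ of random states.
Each transition $e$ leaving a random state has a positive rational probability $P(e)$, and these sum to $1$ at every random state.
A \emph{VASS MDP} has no states of Min, and a \emph{probabilistic VASS} has only random states.

A \emph{strategy} of a player maps each finite path that ends in one of his states to a distribution on the outgoing transitions.
Strategies $\sigma$ of Max and $\tau$ of Min, together with an initial state $q$, define a probability measure $\prob_q^{\sigma,\tau}$ on plays.
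A strategy is \emph{positional} if it always takes the same transition in the same state.
For a positional strategy $\tau$ of Min, the MDP $\vass_\tau$ is obtained by deleting the transitions of Min that $\tau$ does not take and giving his states to Max.

\subparagraph*{Processes that gain in every round.}
The following standard estimate is needed for both the upper and the lower bound.
Let $(X_t)$ be an adapted real-valued process with $X_0=0$, divided into \emph{rounds} by almost surely finite stopping times $0=T_0<T_1<\cdots$.
Let $G_m=X_{T_m}-X_{T_{m-1}}$, and let $D_m$ be the maximum of $|X_t-X_{T_{m-1}}|$ over $T_{m-1}\le t\le T_m$.

\begin{lemma}\label{l:rounds}
Suppose that for every $m$, conditionally on the history up to $T_{m-1}$, we have $\expected(G_m)\ge1$ and $\expected(D_m^2)\le V$.
Then $X_{T_m}\to\infty$ almost surely.
Moreover, for every integer $N\ge1$, with probability at least $1-24V/N$ we have $X_t\ge-N$ for all $t$.
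\end{lemma}
\begin{proof}
Let $\xi_m$ be $G_m$ minus its conditional expectation.
The martingale $M_m=\sum_{l=1}^m\xi_l/(l+N)$ satisfies $\expected(M_m^2)\le V/N$.
By Doob's inequality, $|M_m|\le\frac14$ for all $m$, except with probability $16V/N$.
In that case
\[
\Big|\sum_{l=1}^m\xi_l\Big|=\Big|(m+N)M_m-\sum_{l=1}^{m-1}M_l\Big|\le\frac{m+N}{2},
\]
and so $X_{T_m}\ge(m-N)/2$ for all $m\ge0$.
As $N$ is arbitrary, the first claim follows.
By Markov's inequality, $D_{m+1}\le(m+N)/2$ for all $m\ge0$, except with probability $\sum_{m\ge0}4V/(m+N)^2\le8V/N$.
The two bounds together give $X_t\ge-N$.
\end{proof}

\section{Problems}

We now define the approximation problem and the positive-value problem, and recall the expected average problem from~\cite{CHO20}.

\subparagraph*{Long-run conditions.}
Every game comes with a \emph{long-run condition} $\Omega$, given by a \emph{priority} in $\N$ for each transition and by finitely many \emph{reward} functions $r\colon\delta\to\Z$.
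A play $e_1e_2\ldots$ satisfies $\Omega$ if the largest priority that occurs infinitely often is even, and
\[
\liminf_{t\to\infty}\frac1t\sum_{l=1}^t r(e_l)>0\qquad\text{for every reward function } r.
\]
Other strict rational thresholds reduce to $0$ by shifting and scaling the rewards.
The condition is \emph{trivial} if there are no rewards and all priorities are $0$.
The size $|\vass|$ is the length of a description of the game and of $\Omega$, with numbers in binary.

\subparagraph*{Values.}
We allow the entry $\omega$ in credits; it exceeds all integers and is unchanged by adding an integer.
For $\vec{x}\in(\N\cup\{\omega\})^k$, the set $\Win(\vec{x})$ consists of the plays $\pi$ that satisfy $\Omega$ and, for every counter $i$,
\begin{itemize}
\item if $\vec{x}[i]\in\N$, then $\vec{x}[i]+\gain_t(\pi)[i]\ge0$ for all $t$, and
\item if $\vec{x}[i]=\omega$, then $\inf_t\gain_t(\pi)[i]>-\infty$.
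\end{itemize}
We say that these plays \emph{win with credit $\vec{x}$}.
The \emph{value} is
\[
\val(q,\vec{x})=\sup_\sigma\inf_\tau\prob_q^{\sigma,\tau}(\Win(\vec{x}))=\inf_\tau\sup_\sigma\prob_q^{\sigma,\tau}(\Win(\vec{x})),
\]
where the second equality is determinacy for Borel objectives~\cite{Martin98}.
The value is monotone in $\vec{x}$.
We write $\vec{\omega}=(\omega,\ldots,\omega)$.
When we say that a strategy of Max wins with some probability, we mean against every strategy of Min.

\begin{definition}[The approximation and positive-value problems]
Let $\vass$ be a VASS game, $q$ a state, and $\vec{x}\in\N^k$.
The \textbf{approximation} problem is to compute, for a given rational $\epsilon\in(0,1)$, a rational $a$ with $(1-\epsilon)a\le\val(q,\vec{x})\le a$.
The \textbf{positive-value} problem is to decide whether $\val(q,\vec{x})>0$.
\end{definition}

The error is relative, so a solution of the first problem also solves the second.
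For a VASS MDP with the trivial condition, $\val(q,\vec{x})=0$ means that every strategy terminates with probability $1$.
We call this \emph{almost-sure termination}.

\subparagraph*{Expected limit-averages under the relaxed semantics.}
Consider a probabilistic VASS with an initial state, the credit $\vec{0}$, and sets of \emph{selecting states} $S[1],\ldots,S[k]\subseteq Q$.
Given a play, list the values of counter $i$ at the visits to $S[i]$, and let $\limavg^i$ be the limit inferior of the averages of the prefixes of this list.
It is undefined if the list is finite.
The relaxed semantics requires that valid plays have positive probability, and takes expectations conditionally on validity.

\begin{definition}[The expected multi-dimensional average problem~\cite{CHO20}]
Given a probabilistic VASS as above and $\vec{\lambda}\in\Q^k$, the \textbf{expected multi-dimensional average} problem under the relaxed semantics is to decide whether $\expected(\limavg^i\mid\text{valid})<\vec{\lambda}[i]$ for all $i$.
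\end{definition}

\section{Results on integer-valued VASS}

In this section the counters range over $\Z$, and Max only has to keep them bounded from below.
We show that $\val(q,\vec{\omega})$ can be computed, and that an elementary credit is almost as good as $\vec{\omega}$.

Throughout the section, $\alpha$ denotes a positive number that is elementary in $|\vass|$ and may change from one occurrence to the next.
We put $p=2^{-|\vass|}$, which is a lower bound on the transition probabilities.

\subsection{The case of MDPs}\label{s:mdp}

Let $\vass$ be a VASS MDP.
In this subsection we append the rewards to the updates, so that a \emph{coordinate} of $\vec{v}_e$ or $\gain_t$ is either a counter or a reward.
We show that there is essentially one way to win: Max confines a set $I$ of counters to a finite range with certainty, and gives all other coordinates a positive drift.
Components describe the first task, and flows describe the second.

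\subparagraph*{Components.}
Fix a set $I$ of counters.
A \emph{configuration} is a pair $(q,\vec{x})\in Q\times\Z^I$.
If $e$ leads from $q$ to $q'$, then its \emph{lift} at $(q,\vec{x})$ is an edge, labeled by $e$, from $(q,\vec{x})$ to $(q',\vec{x}+\vec{v}_e|_I)$.

Let $E\subseteq\delta$ and $R\subseteq Q$.
An \emph{$(E,R)$-component} is a finite, non-empty, strongly connected set $C$ of lifts of transitions from $E$ that is \emph{closed} at every $q\in R$.
This means that for each configuration $(q,\vec{x})$ of $C$, the lifts at $(q,\vec{x})$ of all transitions of $E$ leaving $q$ belong to $C$.
The \emph{diameter} of $C$ is the largest $\|\vec{x}-\vec{x}'\|$ over its configurations $(q,\vec{x})$ and $(q',\vec{x}')$.
Every translate $C+\vec{z}$ of a component is a component.

\subparagraph*{Flows.}
A \emph{flow} on $E$ is a function $f\colon E\to\R_{\ge0}$ such that inflow equals outflow at every state, and the outflow of every random state is split according to $P$.
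Its \emph{drift} is $\sum_{e\in E}f(e)\vec{v}_e$.

\subparagraph*{Witnesses.}
A \emph{witness} is a pair $(E,I)$ of a set of transitions and a set of counters such that:
\begin{description}
\item[(W1)] $E$ is non-empty and strongly connected, it contains all transitions that leave its random states, and its largest priority is even;
\item[(W2)] every $e\in E$ has a lift in some $(E,\Qrnd)$-component with respect to $I$; and
\item[(W3)] some flow that is positive on all of $E$ has drift zero on $I$ and positive drift on all other coordinates.
\end{description}

We first show that witnesses are necessary.
For a play $\pi$, let $E(\pi)$ be the set of transitions taken infinitely often, and let $I(\pi)$ be the set of counters whose gain is bounded both from above and from below.

\begin{lemma}\label{l:necessary}
Under every strategy, for almost all plays $\pi\in\Win(\vec{\omega})$ the pair $(E(\pi),I(\pi))$ is a witness.
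\end{lemma}
\begin{proof}
Fix $(E,I)$ such that the event $X=\{\pi\in\Win(\vec{\omega}) : E(\pi)=E,\ I(\pi)=I\}$ has positive probability.
We show that $(E,I)$ is a witness.

The lift of a play from $X$ visits finitely many configurations.
The edges that it takes infinitely often form a strongly connected set $C$, and their labels are exactly $E$.
Almost surely, if a configuration with a random state is visited infinitely often, then all its outgoing edges are taken infinitely often.
This gives \textbf{(W1)} and \textbf{(W2)}.
Let Max choose uniformly among the edges of such a set $C$.
The stationary edge frequencies of the resulting finite Markov chain project to a flow $f_0$ that is positive on $E$ and has drift zero on $I$.

Let $J$ be the set of coordinates outside $I$.
On $X$, every coordinate in $J$ is bounded from below and unbounded from above.
Suppose that \textbf{(W3)} fails.
Then $J\ne\emptyset$, and no flow has drift zero on $I$ and positive drift on $J$, since otherwise we could add a small multiple of $f_0$ to it.
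This is an unsolvable linear system, with one non-negative unknown for each transition of Max in $E$ and one for each random state of $E$.
By Farkas' lemma, there are a vector $\vec{\mu}$ with $\vec{\mu}|_J\ge\vec{0}$ and $\vec{\mu}|_J\ne\vec{0}$, and a function $\varphi\colon Q\to\R$, with the following property.
For $e$ from $q$ to $q'$, put $d(e)=\vec{\mu}\cdot\vec{v}_e+\varphi(q')-\varphi(q)$.
Then $d(e)\le0$ for the transitions of Max in $E$, and $\sum_eP(e)d(e)\le0$ at each random state of $E$, where the sum is over the outgoing transitions.

Let $Z_t$ be the sum of $d(e)$ over those of the first $t$ transitions that belong to $E$.
It is a supermartingale with bounded increments.
Stopping it when it first falls below $-l$, for $l=1,2,\ldots$, shows that it converges almost surely on the event that it is bounded from below.
On $X$, the difference $Z_t-\vec{\mu}|_J\cdot\gain_t|_J$ is bounded.
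Hence $Z_t$ is bounded from below on $X$, and so $\vec{\mu}|_J\cdot\gain_t|_J$ is almost surely bounded on $X$.
All terms of this sum are bounded from below, so every $j\in J$ with $\vec{\mu}[j]>0$ is bounded from above.
This is a contradiction.
\end{proof}

The proof gives no bound on the size of the components.
The next lemma provides one.

\keyIdeas{}
We remove the closure requirement at one state $s$ at a time.
We take one small component in which Max chooses at $s$, and, for each outcome at $s$, one small component in which this outcome is forced.
A Minkowski sum of these components can respond to every outcome.

\begin{lemma}\label{l:small}
If $e$ has a lift in an $(E,R)$-component, then it has a lift in an $(E,R)$-component of diameter at most $(|\delta|+1)^{|R|}\cdot2^{\mathrm{poly}(|\vass|)}$.
\end{lemma}
\begin{proof}
We use induction on $|R|$, for all $E$ and $e$ simultaneously.
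Let $C$ be the given component.
We may assume that every transition of $E$ has a lift in $C$.
Indeed, discarding the other transitions removes no transition that leaves a state of $R$ occurring in $C$.

Let $R=\emptyset$.
A closed walk through all edges of $C$ gives positive integer multiplicities to the transitions of $E$, such that inflow equals outflow at each state and the total gain on $I$ is zero.
These conditions are homogeneous, so by \textbf{(L1)} they hold for some positive integer multiplicities bounded by $2^{\mathrm{poly}(|\vass|)}$.
As $E$ is strongly connected, there is an Eulerian closed walk with these multiplicities.
Its lift is a closed walk, and its edges form the required component.

Now let $s\in R$ and $R'=R\setminus\{s\}$.
Call a component \emph{small} if it satisfies the bound for $R'$.
By induction, $e$ has a lift in a small $(E,R')$-component $C_0$.
If $s$ does not occur in $C_0$, we are done.
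Otherwise let $e_1,\ldots,e_d$ be the transitions of $E$ that leave $s$, and let $E_j$ be $E$ without the transitions $e_l$ for $l\ne j$.

Restrict $C$ to the lifts of $E_j$.
Every configuration still has an outgoing edge and can still reach a configuration with state $s$.
A bottom strongly connected part of this graph is therefore an $(E_j,R')$-component that contains a lift of $e_j$.
By induction there is a small such component $C_j$.
Each configuration of $C_j$ with state $s$ has an outgoing edge in $C_j$, and this edge is necessarily the lift of $e_j$.

For $0\le j\le d$, let $Y_j\ne\emptyset$ be the set of vectors $\vec{x}$ such that $(s,\vec{x})$ occurs in $C_j$.
Define
\[
C'=\bigcup_{j=0}^d\ \bigcup\Big\{C_j+\vec{z} \;:\; \vec{z}\in\sum_{l\ne j}Y_l\Big\}.
\]
The configurations of $C'$ with state $s$ are exactly the pairs $(s,\vec{y}_0+\cdots+\vec{y}_d)$ with $\vec{y}_l\in Y_l$.
Each of them lies in a translate of every $C_j$, so $C'$ is closed at $s$.
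It is closed at the states of $R'$ because every translate is.
Two configurations with state $s$ that differ in one summand lie in a common translate, and every translate contains a configuration with state $s$.
Thus $C'$ is strongly connected.
Finally, the vector of any configuration of $C'$ is a sum of one vector from each of $C_0,\ldots,C_d$.
Hence the diameter of $C'$ is at most the sum of their $d+1\le|\delta|+1$ diameters.
\end{proof}

Consequently, we can decide in elementary time whether $(E,I)$ is a witness: \textbf{(W2)} is checked by exhaustive search, and \textbf{(W3)} by linear programming.
We now show that witnesses are sufficient.

\keyIdeas{}
Max follows the flow for $t$ steps.
The coordinates outside $I$ gain an amount proportional to $t$, while the counters in $I$ typically move only by an amount proportional to $\sqrt t$.
Max then uses the small components to restore the counters in $I$ exactly.
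The expected duration of this repair is proportional to $\sqrt t$, so its cost is negligible.

\begin{lemma}\label{l:sufficient}
Let $(E,I)$ be a witness, $q$ a state of $E$, and $\eta\in(0,1)$.
Max has a strategy from $q$ that wins with credit $\lceil\alpha/\eta\rceil$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
The strategy works in rounds, each of which starts and ends in the configuration $(q,\vec{0})$ and uses only transitions of $E$.
A round has two parts.

\subparagraph*{Following the flow.}
By \textbf{(L1)}, there is a flow $f$ of polynomial bit size as in \textbf{(W3)}.
For $t$ steps, Max selects transitions with probabilities proportional to $f$.
This gives an irreducible Markov chain whose stationary transition frequencies are proportional to $f$.
Its mean update $\vec{g}$ is zero on $I$ and at least $1/\alpha$ on the other coordinates.
The Poisson equation of this chain is a solvable linear system.
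By \textbf{(L1)}, it yields vectors $\vec{\varphi}(q')$ of norm at most $\alpha$ such that $\gain_l-l\vec{g}+\vec{\varphi}(q_l)$ is a martingale, where $q_l$ is the state after $l$ steps.
Its increments are bounded by $\alpha$, and therefore
\begin{equation}\label{eq:deviation}
\expected\,\|\gain_t-t\vec{g}\|\le\alpha\sqrt t .
\end{equation}

\subparagraph*{The repair.}
Let $(q',\vec{x})$ be the configuration after the first part.
We claim that it is joined to $(q,\vec{0})$ by an \emph{undirected} path of at most $\alpha(1+\|\vec{x}\|)$ lifts of transitions from $E$.
Let a transition traversed backwards contribute the negated update, and fix a spanning tree of $E$ rooted at $q$.
Each $e\in E$, together with two tree paths, forms a closed undirected walk at $q$ of length at most $2|Q|$.
Let $\vec{b}_e$ be its gain on $I$.
The gain on $I$ of any closed undirected walk at $q$ is an integer combination of the vectors $\vec{b}_e$.
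This applies to $\vec{x}+\vec{z}$, where $\vec{z}$ is the gain on $I$ of the tree path from $q'$ to $q$.
Determinants are linear in each column, so by \textbf{(L2)} the coefficients can be bounded by $\alpha(1+\|\vec{x}\|)$.
We take the tree path and then the closed walks with the opposite coefficients.
This proves the claim.

By Lemma~\ref{l:small}, any two consecutive configurations of this undirected path lie in a common $(E,\Qrnd)$-component with diameter and number of configurations at most $\alpha$.
Max moves from the first to the second by always following a shortest path inside that component.
Random transitions cannot leave the component, and from each of its configurations the target is reached within $\alpha$ steps with probability at least $p^{\alpha}$.
Thus the duration of one such move has second moment at most $\alpha$.
Given $(q',\vec{x})$, the duration of the whole repair has mean at most $\alpha(1+\|\vec{x}\|)$ and second moment at most $\alpha(1+\|\vec{x}\|)^2$.

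\subparagraph*{The effect of a round.}
By~\eqref{eq:deviation}, the expected duration of the repair is at most $\alpha\sqrt t$.
So the expected gain of a round on a coordinate $j\notin I$ is at least $t\,\vec{g}[j]-\alpha\sqrt t$.
Fix an elementary $t\ge|Q|$ that makes this at least $1$ for all such $j$.
Then the length of a round has second moment at most $\alpha$, and the counters in $I$ surely stay within $\alpha$ of their initial values.

The rounds are independent and identically distributed, and every transition of $E$ occurs in a round with positive probability.
By \textbf{(W1)} and the strong law of large numbers, $\Omega$ holds almost surely.
By Lemma~\ref{l:rounds}, the probability that the gain of some counter outside $I$ ever falls below $-N$ is at most $\alpha/N$.
\end{proof}

\subsection{The general case}

Let $\vass$ be a VASS game.
We first treat games in which the value is $1$ everywhere, and then decompose an arbitrary game into such games.

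\subparagraph*{Good games.}
A game $\vass$ is \emph{good} if, for every positional strategy $\tau$ of Min, every state has a path in $\vass_\tau$ to a state of some witness of $\vass_\tau$.
Goodness is decidable in elementary time.

\begin{lemma}\label{l:good}
Let $\vass$ be good and $\eta\in(0,1)$.
From every state, Max has a strategy that wins with credit $\lceil\alpha/\eta\rceil$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
In each MDP $\vass_\tau$, Max reaches a witness in expected time at most $|Q|p^{-|Q|}$ by following shortest paths.
Let $\theta\in(0,1)$.
By Markov's inequality and Lemma~\ref{l:sufficient}, there is $N=\lceil\alpha/\theta\rceil$ such that in every $\vass_\tau$, and from every state, he wins with credit $N$ with probability at least $1-\theta$.

Let $m$ be the number of positional strategies of Min.
We show by induction on $m$ that from every state $q$, Max wins with credit $mN$ with probability at least $1-m\theta$.
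Since $m\le2^{|\delta|}$, the lemma follows with $\theta=\eta/m$.

The case $m=1$ has been treated.
Otherwise, split the transitions leaving some state $s$ of Min into two non-empty sets.
Keeping only one of the sets gives good games $\vass_1$ and $\vass_2$ with $m_1+m_2=m$.
Take inductive strategies $\sigma_1$ in $\vass_1$ from $q$, and $\sigma_2$ in $\vass_2$ from $s$.
Cut a play of $\vass$ at its visits to $s$.
The initial piece and the pieces that begin with a transition of the first set concatenate to a path $\pi_1$ of $\vass_1$.
The remaining pieces concatenate to a path $\pi_2$ of $\vass_2$.
While $\pi_j$ is being extended, Max applies $\sigma_j$ to $\pi_j$.

Fix a strategy of Min.
Generate the moves of Max and of the random states in $\pi_1$ and in $\pi_2$ from two independent sources of randomness, and the moves of Min from a third.
If $\pi_j$ is finite, prolong it to a play of $\vass_j$, using $\sigma_j$, the $j$-th source, and a fixed positional strategy of Min.
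Once the other two sources are fixed, each move of Min in the prolonged $\pi_j$ is a function of the preceding part of $\pi_j$.
Hence the prolonged $\pi_j$ wins with credit $m_jN$, except with probability $m_j\theta$.

Suppose that both prolonged plays win.
The gain of a prefix of the actual play is the sum of the gains of a prefix of $\pi_1$ and a prefix of $\pi_2$, so the actual play is valid with credit $mN$.
For each reward function there are $\gamma>0$ and $c$ such that, for all $t$, the first $t$ rewards of each $\pi_j$ sum to at least $\gamma t-c$.
In the actual play they then sum to at least $\gamma t-2c$.
Finally, the largest priority that recurs in the actual play is the largest one that recurs in $\pi_1$ or in $\pi_2$, and so it is even.
\end{proof}

\subparagraph*{Admissible functions.}
Let $\top$ and $\bot$ be sink states whose loops have update $\vec{0}$ and all rewards $1$.
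The loop of $\top$ has priority $0$, and the loop of $\bot$ has priority $1$.
The loop of $\top$, together with the set of all counters, is a witness.

A function $u\colon Q\to[0,1]$ is \emph{consistent} if $u(q)$ is the maximum, the minimum, or the expectation of $u$ over the successors of $q$, according to whether $q$ belongs to Max, belongs to Min, or is random.
The \emph{classes} of $u$ are the non-empty sets $u^{-1}(r)$.
For a class $U$ of a consistent function, we define a game $\vass[U]$ on $U\cup\{\top\}$.
We delete the transitions of Max that leave $U$, and redirect to $\top$ all other transitions that leave $U$.
A consistent function is \emph{admissible} if $\vass[U]$ is good for every class $U$ with a positive value.

\begin{lemma}\label{l:admissible}
\begin{enumerate}[(1)]
\item The function $q\mapsto\val(q,\vec{\omega})$ is admissible.
\item If $u$ is admissible and $\epsilon\in(0,1)$, then from every state $q$ Max has a strategy that wins with credit $\lceil\alpha/\epsilon^2\rceil$ with probability at least $(1-\epsilon)u(q)$.
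\end{enumerate}
\end{lemma}
\begin{proof}[Proof (of (1))]
Membership in $\Win(\vec{\omega})$ does not depend on finite prefixes, so the value is consistent.
Suppose that $\vass[U]$ is not good for a class $U$ of value $r>0$.
Then there are a positional strategy $\tau$ and a state $q\in U$ from which no witness of $\vass[U]_\tau$ is reachable.
In particular, $\top$ is not reachable.

In $\vass$, let Min follow $\tau$ from $q$ while the play stays in $U$.
By Lemma~\ref{l:necessary}, the plays that stay in $U$ and win have probability $0$.
Only Max can leave $U$, and he then moves to a state of value at most $r'$, where $r'$ is the largest value below $r$ (or $0$ if there is none).
There Min switches to a strategy that is arbitrarily close to optimal.
This gives $\val(q,\vec{\omega})\le r'<r$, a contradiction.
\end{proof}

\begin{proof}[Proof (of (2))]
Assume $u(q)>0$, and stop the play if it reaches a state with $u=0$.
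A \emph{phase} is a maximal stay in one class, together with the transition that ends it.
At the beginning of each phase, Max starts afresh the strategy from Lemma~\ref{l:good} for the current game $\vass[U]$, with an error $\eta$ chosen below and credit $N=\lceil\alpha/\eta\rceil$.

Max never changes the class, and Min can only move to a higher one.
A random state that has a lower successor also has a higher one.
Hence, after any history, the probability that there is a next change of class and that it goes down is at most $1-p$.
With probability at least $\rho=p^{|Q|}$, none of the next $|Q|$ changes goes down, and then there are fewer than $|Q|$ further changes.
This has two consequences.
The expected number of phases is at most $L=|Q|/\rho$, and the play is never stopped with probability at least $\rho$.
Moreover, $u$ is a submartingale with values in $[0,1]$ along the stopped play.
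So the play is never stopped with probability at least $\max(u(q),\rho)$.

A phase \emph{fails} if, taken by itself, it is not valid with credit $N$, or if it is infinite and violates $\Omega$.
Each phase fails with conditional probability at most $\eta$.
Put $\theta=\epsilon\rho/2$ and $\eta=\theta/L$.
The probability that some phase fails is at most $L\eta=\theta$, and the probability of more than $L/\theta$ phases is at most $\theta$.
If neither happens and the play is never stopped, then it wins with credit $N\lceil L/\theta\rceil\le\alpha/\epsilon^2$.
This has probability at least $\max(u(q),\rho)-\epsilon\rho\ge(1-\epsilon)u(q)$.
\end{proof}

By Lemma~\ref{l:admissible}, the value is the greatest admissible function.
To compute it, we enumerate the ordered partitions of $Q$ into classes, each together with a guess of whether the lowest class has value $0$.
We keep those for which the games $\vass[U]$ of the positive classes are defined and good.
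For each of them, the consistent functions that induce it are the solutions of a system of linear equations and inequalities.
We find the supremum of $u(q)$ over each system by linear programming, and take the largest result.
We obtain the following theorem.

\begin{theorem}\label{th:integer}
For every VASS game $\vass$, the values $\val(q,\vec{\omega})$ are rational and computable in time elementary in $|\vass|$.
For $\epsilon\in(0,1)$ there is a number $N$, elementary in $|\vass|+1/\epsilon$, such that from every state $q$ Max has a strategy that wins with credit $N$ with probability at least $(1-\epsilon)\val(q,\vec{\omega})$.
\end{theorem}

\section{Results on natural-valued VASS}

\subsection{The approximation problem}

Fix a $k$-dimensional VASS game $\vass$ and a rational $\epsilon\in(0,1)$.

\keyIdeas{}
We store the small counters in the state and treat the other counters as $\omega$.
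When a stored counter passes a threshold, we replace it by $\omega$ as well.
Theorem~\ref{th:integer}, applied to the game with fewer stored counters, tells us how high this threshold must be.

The \emph{rank} of a credit is the number of its finite entries.
We write $\vec{x}\langle K\rangle$ for $\vec{x}$ with every $\omega$ replaced by $K$.
By induction on $j=0,\ldots,k$ we define a threshold $K_j$ and rational numbers $a(q,\vec{x})$ for all credits $\vec{x}$ of rank $j$.
We start with $K_{-1}=1$.
A credit of rank $j$ is \emph{large} if one of its finite entries is at least $K_{j-1}$, and \emph{small} otherwise.

\subparagraph*{Large credits.}
For a large credit $\vec{x}$ of rank $j$, let $\vec{x}^{\uparrow}$ be obtained by replacing its first finite entry that is at least $K_{j-1}$ by $\omega$.
This credit has rank $j-1$, and we put $a(q,\vec{x})=a(q,\vec{x}^{\uparrow})$.

\subparagraph*{Small credits.}
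For each set $F$ of $j$ counters we build a VASS game $\vass_F$, whose counters are those outside $F$.
Its main states are the pairs $(q,\vec{x})$, where $\vec{x}$ is small and is finite exactly on $F$.
Such a pair has the same owner as $q$.
Every transition $e$ from $q$ to $q'$ gives a transition from $(q,\vec{x})$ with the same probability, priority and rewards, and with the same update outside $F$.
With $\vec{x}'=\vec{x}+\vec{v}_e$, its target is
\begin{itemize}
\item the sink $\bot$, if $\vec{x}'$ has a negative entry;
\item otherwise the state $(q',\vec{x}')$, if $\vec{x}'$ is small;
\item otherwise a random \emph{exit} state, which leads with update $\vec{0}$ to $\top$ with probability $a(q',\vec{x}')$ and to $\bot$ with the remaining probability.
\end{itemize}
Transitions of probability $0$ are omitted.
We define $a(q,\vec{x})$ as the value of the state $(q,\vec{x})$ in $\vass_F$ with credit $\vec{\omega}$.
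Finally, $K_j=K_{j-1}+N_j$, where $N_j$ is a credit that Theorem~\ref{th:integer} provides for $\epsilon$ and for all games $\vass_F$ with $|F|=j$.

\begin{lemma}\label{l:promotion}
Let $\vec{x}$ have rank $j$.
Then $\val(q,\vec{x})\le a(q,\vec{x})$, and Max has a strategy from $q$ that wins with credit $\vec{x}\langle K_j\rangle$ with probability at least $(1-\epsilon)^{j+1}a(q,\vec{x})$.
\end{lemma}
\begin{proof}
We use induction on $j$.
If $\vec{x}$ is large, then $\vec{x}\le\vec{x}^{\uparrow}$ and $\vec{x}\langle K_{j-1}\rangle\ge\vec{x}^{\uparrow}\langle K_{j-1}\rangle$.
The induction hypothesis gives the following statement, which is stronger than required:
\begin{description}
\item[(H)] for large $\vec{x}$ we have $\val(q,\vec{x})\le a(q,\vec{x})$, and Max can win with credit $\vec{x}\langle K_{j-1}\rangle$ with probability at least $(1-\epsilon)^{j}a(q,\vec{x})$.
\end{description}
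For $j=0$ there are no large credits.

Let $\vec{x}$ be small and finite exactly on $F$.
Plays of $\vass$ from $q$ correspond to plays of $\vass_F$ from $(q,\vec{x})$ until the latter leave the main states.
If they never do, the counters in $F$ stay non-negative.
If they move directly to $\bot$, the play is lost in both games.

For the upper bound, Min follows a nearly optimal strategy of $\vass_F$.
At an exit for $(q',\vec{x}')$, he switches to a nearly optimal strategy for $q'$ and $\vec{x}'$ in $\vass$.
By \textbf{(H)}, the value there is at most the probability with which the exit leads to $\top$.
Hence $\val(q,\vec{x})\le a(q,\vec{x})$.

For the lower bound, Max follows a strategy of $\vass_F$ that wins with credit $N_j$ with probability at least $(1-\epsilon)a(q,\vec{x})$.
A play that wins in this way and stays in the main states also wins in $\vass$.
If such a play reaches an exit for $(q',\vec{x}')$, then the counters outside $F$ have never lost more than $N_j$.
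So the play of $\vass$ is valid so far, and its current counter values are at least $\vec{x}'\langle K_{j-1}\rangle$.
Max switches to the strategy from \textbf{(H)}, which wins with at least $(1-\epsilon)^j$ times the probability that the exit leads to $\top$.
Altogether he wins with probability at least $(1-\epsilon)^{j+1}a(q,\vec{x})$.
\end{proof}

For $\vec{x}\in\N^k$, the lemma gives $(1-\epsilon)^{k+1}a(q,\vec{x})\le\val(q,\vec{x})\le a(q,\vec{x})$.
It therefore suffices to run the construction with $\epsilon/(k+1)$ in place of $\epsilon$.

Let $t_j$ bound both $K_j$ and the time needed to tabulate $a$ on the small credits of rank at most $j$.
There are at most $2^k$ games $\vass_F$ with $|F|=j$.
Each has at most $|Q|K_{j-1}^k$ main states, and its exit probabilities have at most $t_{j-1}$ bits.
By Theorem~\ref{th:integer}, $t_j$ is elementary in $t_{j-1}+|\vass|+1/\epsilon$.
Thus every rank adds a constant number of exponentials.

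\begin{theorem}\label{th:upper}
The approximation problem and the positive-value problem for $k$-dimensional VASS games with long-run conditions can be solved in time $\exp_{c(k+1)}(n)$, where $n$ is the size of the input and $c$ is an absolute constant.
In particular, the positive-value problem is in \TOWER.
\end{theorem}

\subsection{The positive-value problem}

We now prove the matching lower bound, for VASS MDPs with the trivial condition and fair coins.
Let $\machine$ be a three-register machine, and let $n\ge1$ and $b$ be given in unary, where $b$ exceeds a suitable absolute constant.
Put $B_i=\exp_i(b)$, so that $B_{i+1}=2^{B_i}$.
We construct a VASS MDP whose value with credit $\vec{0}$ is at least $1-2^{-b}$ if $\machine$ halts within $B_n$ steps, and is $0$ otherwise.

\keyIdeas{}
At level $i$, Max has a pair of counters that together hold at most $B_i$ tokens.
He shows that one of them is empty by moving $B_i$ tokens out of the other.
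We cannot force him to move that many.
Instead, he earns one unit for each token moved and pays a random fee of mean $B_i$, so that only a complete transfer breaks even.
If he tosses a coin for each token, a complete transfer produces an event of probability $1/B_{i+1}$.
The waiting time for this event is the fee of the next level.

Max can lower a fee by cheating one level below, but we give exchange rates between the levels under which this never pays.
The same waiting loops magnify a unit loss at level $n$ until it outweighs the bonus that makes honest play profitable.

\subparagraph*{The counters.}
For $1\le i\le n$ there are a \emph{pair} $(x_i,\bar x_i)$ of level $i$ and an \emph{account} $y_i$.
Each register $c$ of $\machine$ has a pair $(c,\bar c)$ of level $n$.
There are three auxiliary counters $z_1,z_2,z_3$.
The dimension is $3n+9$.
We describe the MDP as a program.
In $\Loop{\Pi}$, Max decides before each iteration whether to execute $\Pi$ or to leave the loop.

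\subparagraph*{Initialization.}
The program adds $b$ to $z_1$ and then executes the following \emph{stage} for $i=1,\ldots,n+3$:
\begin{align*}
&z_2\inc1;\\
&\Loop{\,z_1\dec1;\ \Loop{z_2\dec1;\ z_3\inc1};\ \Loop{z_3\dec1;\ z_2\inc2}\,};\\
&\Loop{\,z_2\dec1;\ z_1\inc1;\ \text{add $1$ to every target of stage $i$}\,}.
\end{align*}
For $i\le n$, the targets of stage $i$ are the barred counters of level $i$.
Stages $n+1$ and $n+2$ have no targets, and the targets of stage $n+3$ are all the accounts.

\begin{lemma}\label{l:init}
If the counters stay non-negative, the initialization ends, and then every pair of level $i$ has sum at most $B_i$.
If all loops are run as long as possible, these sums equal $B_i$, and every account equals $B_{n+3}$.
\end{lemma}
\begin{proof}
Every loop decrements a counter that it does not increment, so it ends.
Suppose that $z_1+z_2+z_3\le B_{i-1}$ before stage $i$.
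Since $m+1\le2^m$ for $m\in\N$, after the first line we have $z_2+z_3\ge1$ and $(z_2+z_3)2^{z_1}\le B_i$.
An iteration of the outer loop decrements $z_1$, does not decrease $z_2+z_3$, and at most doubles it.
So both inequalities are preserved, and they imply $z_1+z_2+z_3\le B_i$.
The last loop preserves this sum and makes at most $B_i$ iterations.
If all loops are run as long as possible, the stage takes $(z_1,z_2,z_3)$ from $(B_{i-1},0,0)$ through $(0,B_i,0)$ to $(B_i,0,0)$.
\end{proof}

\subparagraph*{Sweeps and waiting loops.}
Let $g,g'$ be the two counters of a pair of level $i$, in either order, and let $\Pi$ be a program fragment.
We define the following macros:
\begin{align*}
\Move(g,g')&:\ \Loop{g\dec1;\ g'\inc1},\\
\Sweep_i(g,g')&:\ \Rep_{i-1}[\,y_i\dec1\,];\ \Loop{g\dec1;\ g'\inc1;\ y_i\inc1;\ \text{toss a coin}},\\
\Rep_i[\Pi]&:\ \textbf{repeat}\ \{\Pi;\ \Move(x_i,\bar x_i);\ \Sweep_i(\bar x_i,x_i)\}\ \textbf{until}\ \text{lucky}\quad(1\le i<n),\\
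\Rep_0[\Pi]&:\ \textbf{repeat}\ \{\Pi;\ \text{toss $b$ coins}\}\ \textbf{until}\ \text{lucky}.
\end{align*}
The first part of a sweep is its \emph{fee}, and the second is its \emph{transfer}.
An iteration of $\Rep_i$ is \emph{lucky} if all coins tossed in the transfer that ends it show heads; this includes the case of no coins.
An iteration of $\Rep_0$ is lucky if its last $b$ coins show heads.
One bit of the state records whether a tail has appeared.
The fee precedes the transfer, so this bit is never stored across a nested macro.
Hence $\Rep_i[\Pi]$ has only $O(i+b)$ more states than $\Pi$.

\subparagraph*{The simulation.}
Let $\Test(c)$ be $\Sweep_n(\bar c,c);\ \Sweep_n(c,\bar c)$.
The fragment $\Simul$ begins with $\Move(x_n,\bar x_n)$, followed by $\Move(c,\bar c);\ \Test(c)$ for each register $c$.
It then follows the instructions of $\machine$ from the initial location, and ends at the halting location.

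At each instruction Max may \emph{give up}, which subtracts $1$ from $y_n$ and ends $\Simul$.
Otherwise he moves one token from $\bar x_n$ to $x_n$, which limits the number of simulated steps, and with the same transition he does the following.
\begin{itemize}
\item For an increment of $c$, he moves one token from $\bar c$ to $c$.
\item For a conditional on $c$, he either moves one token from $c$ to $\bar c$ and takes the positive branch, or he enters $\Test(c)$ and then takes the zero branch.
\end{itemize}
After the initialization, the program repeats the following \emph{round} forever:
\[
\Rep_0[\,\Rep_1[\,\cdots\Rep_{n-1}[\,\Simul\,]\cdots]\,];\quad\text{add $1$ to every account.}
\]
The whole MDP is constructed in polynomial time.

\subparagraph*{Careful strategies.}
A strategy is \emph{careful} if it never makes a counter negative, except possibly an account.
Whenever Max can decrement a counter that is not an account, he can leave the loop or give up instead.
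Hence every strategy can be made careful without lowering the probability of validity.
We consider only careful strategies, and we let the program continue when an account is negative.
Rounds preserve the sum of every pair, so a loop on a pair of level $i$ makes at most $B_i$ iterations, and $\Simul$ simulates at most $B_n$ instructions.

\begin{lemma}\label{l:duration}
Under every careful strategy and after every history, the remaining length of the current round has second moment at most $B_{n+2}$.
\end{lemma}
\begin{proof}
Suppose that all coins show heads.
Then every $\Rep$ makes one iteration, a sweep takes $O(nB_n)$ steps, and a round takes $O(nB_n^2+n^2B_n)=O(B_n^3)$ steps.
The same bound holds from the middle of a round if all further coins show heads, because at most one active $\Rep$ has already seen a tail among the coins that decide its current iteration.
Thus, with $D=B_n^4$ and $b$ large enough, the round ends within the next $D$ steps with probability at least $2^{-D}$, whatever the history.
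The second moment is therefore at most $2D^24^D\le B_{n+2}$.
\end{proof}

In particular, all fragments have finite expected duration.
This allows us to sum expected changes of the accounts over a random number of iterations.

\begin{lemma}\label{l:complete}
If $\machine$ halts within $B_n$ steps, then the value is at least $1-2^{-b}$.
\end{lemma}
\begin{proof}
Max runs every \textbf{loop} as long as possible, simulates $\machine$ faithfully, and never gives up.
By Lemma~\ref{l:init} this strategy is careful, and every transfer of level $i$ moves exactly $B_i$ tokens.
So each iteration of $\Rep_i$ is lucky with probability $1/B_{i+1}$, and the expected number of iterations is $B_{i+1}$.

By induction on $i$, the expected change of every account during $\Sweep_i$ is zero.
Indeed, the fee decrements $y_i$ an expected $B_i$ times, the transfer adds $B_i$ to it, and all other changes come from sweeps of level $i-1$.
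Hence the expected change of each account in a round is $1$.
An account changes by at most $1$ per step and starts at $B_{n+3}$.
By Lemmas~\ref{l:rounds} and~\ref{l:duration}, some account becomes negative with probability at most $24nB_{n+2}/B_{n+3}\le2^{-b}$.
\end{proof}

\begin{lemma}\label{l:sound}
If $\machine$ does not halt within $B_n$ steps, then the value is $0$.
\end{lemma}
\begin{proof}
Fix a careful strategy.
Define the exchange rates $w_n=1$ and $w_i=B_{i+1}w_{i+1}$ for $0\le i<n$, and let $\Phi=\sum_{i=1}^nw_iy_i$.
The \emph{cost} of an execution of a fragment is the decrease of $\Phi$ during it.
A sweep of level $i$ is \emph{short} if its transfer moves fewer than $B_i$ tokens.
We prove two claims by induction on $i$, each conditionally on an arbitrary history that enters the fragment.
\begin{description}
\item[(C1)] For $1\le i\le n$, the expected cost of $\Sweep_i$ is at least $w_i$ times the probability that it is short.
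\item[(C2)] For $0\le i<n$, if the expected cost of $\Pi$ is always at least $w_{i+1}$, then the expected cost of $\Rep_i[\Pi]$ is at least $w_i$.
\end{description}

First, \textbf{(C2)} for $i-1$ implies \textbf{(C1)} for $i$.
The fragment $y_i\dec1$ costs $w_i$, so the expected cost of the fee is at least $w_{i-1}=B_iw_i$.
If the transfer moves $l\le B_i$ tokens, it raises $\Phi$ by $lw_i$.
Thus the expected cost of the sweep is at least $w_i\,\expected(B_i-l)\ge w_i\,\prob(l<B_i)$.

Second, \textbf{(C1)} for $i$ implies \textbf{(C2)} for $i$.
Condition on the history before some iteration of $\Rep_i[\Pi]$, and let $\beta$ be the probability that the sweep ending this iteration is short.
For $i=0$ there is no such sweep; we put $\beta=0$ and do not need \textbf{(C1)}.
A lucky iteration requires a short sweep or $B_i$ heads in a row, so it has probability at most $1/B_{i+1}+\beta$.
The expected cost of the iteration is at least
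\[
w_{i+1}+w_i\beta=w_i\Big(\frac1{B_{i+1}}+\beta\Big)\ge w_i\cdot\prob(\text{the iteration is lucky}).
\]
Almost surely exactly one iteration is lucky, so summing over the iterations proves \textbf{(C2)}.

Now consider $\Simul$.
If neither of the two level-$n$ sweeps of $\Test(c)$ is short, then $c=0$ both before and after the test.
So an execution of $\Simul$ in which no sweep of level $n$ is short, and in which Max does not give up, is a faithful halting run of $\machine$ with at most $B_n$ steps.
There is no such run.
Giving up costs $w_n$, and so by \textbf{(C1)} the expected cost of $\Simul$ is at least $w_n$.

Applying \textbf{(C2)} for $i=n-1,\ldots,0$, we see that the first part of a round has expected cost at least $w_0$.
The second part raises $\Phi$ by $w_1+\cdots+w_n\le w_0-1$, where we use $w_i\ge2w_{i+1}$.
Thus every round lowers $\Phi$ by at least $1$ in conditional expectation.
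By Lemmas~\ref{l:rounds} and~\ref{l:duration}, applied to the decrease of $\Phi$, the values of $\Phi$ at the ends of rounds tend to $-\infty$ almost surely.
Hence some account almost surely becomes negative.
\end{proof}

Since three-register machines simulate space $S$ in time $2^{O(S)}$, deciding whether $\machine$ halts within $\exp_n(b)$ steps is \TOWER-hard.
For fixed $n=h+1$ it is $h$-\EXPSPACE-hard under polynomial-time reductions.
The class \TOWER{} is closed under complement.
Combining Lemmas~\ref{l:complete} and~\ref{l:sound} with Theorem~\ref{th:upper}, we obtain our main result.

\begin{theorem}\label{th:tower}
The positive-value problem is \TOWER-complete for VASS games and for VASS MDPs, and almost-sure termination of VASS MDPs is \TOWER-complete.
For every fixed $\theta<1$, distinguishing the value $0$ from a value at least $\theta$ in VASS MDPs with the trivial condition is \TOWER-hard, and it is $h$-\EXPSPACE-hard in dimension $3h+12$ for every $h\ge1$.
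\end{theorem}

\begin{remark}
The restriction $\theta<1$ is necessary.
With the trivial condition, the value is $1$ exactly when Max wins the energy game in which Min also controls the random states.
Indeed, if Min wins that game, then by K\"onig's lemma he wins within a bounded number of steps, and chance imitates him with probability bounded away from $0$.
So the value $1$ can be recognized in $2$-\EXPTIME~\cite{JLS15}.
\end{remark}

\subsection{The expected multi-dimensional average problem}

Finally, we turn to exact questions and to probabilistic VASS.
We reduce from the halting problem for a two-register machine $\machine$.

\keyIdeas{}
A VASS can check that a counter is positive, by decrementing and then incrementing it.
If paths carry signs, then ``zero'' is the difference of ``always'' and ``positive'', and incorrect runs cancel.
We store the sign in the state.
The counters themselves perform independent random walks that do not depend on $\machine$, so all terms without a sign can be evaluated explicitly.

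\subparagraph*{A signed graph.}
We build a graph on a set $U$ of vertices that contains the locations of $\machine$.
Its edges carry updates in $\{-1,0,1\}^2$ and weights $\pm1$.
Let $\vec{e}_c$ be the unit vector of register $c$.
An increment of $c$ at $\ell$ gives an edge from $\ell$ to $\ell'$ with update $\vec{e}_c$.
A conditional on $c$ at $\ell$ gives an edge from $\ell$ to $\ell'$ with update $-\vec{e}_c$, and two paths of length $2$ from $\ell$ to $\ell''$ through fresh vertices.
The first path has the updates $\vec{0},\vec{0}$, and the second has the updates $-\vec{e}_c,\vec{e}_c$.
The first edge of the second path has weight $-1$, and all other edges have weight $1$.
Let $w(u,\vec{v},u')$ be the weight of the edge from $u$ to $u'$ with update $\vec{v}$, or $0$ if there is no such edge.

Consider the paths of length $t$ from the initial to the halting location that keep both counters non-negative, starting from $\vec{0}$.
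Let $s_t$ be the sum, over these paths, of the products of their weights.
The two paths of a zero branch have the same length and gain, and the second is available exactly when the register is positive.
Exchanging them at the first zero branch taken with a positive register is a sign-reversing involution on the incorrect runs.
Hence all $s_t$ are $0$ if $\machine$ does not halt.
If it halts, then one $s_t$ is $1$ and the others are $0$.

\subparagraph*{The probabilistic VASS.}
Each of the two counters is initially \emph{active}.
In every step, independently for each active counter, we add $1$, $0$ or $-1$ with probability $\frac27$ each, or we \emph{freeze} the counter with probability $\frac17$.

As long as both counters are active, the state also holds a vertex $u\in U$ and a sign, which start as the initial location and $+1$.
In a step with update $\vec{v}$ in which no counter freezes, the next vertex $u'$ is uniform in $U$, and the sign is multiplied by a random element of $\{-1,1\}$ with mean $w(u,\vec{v},u')$.

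If both counters freeze in the same step and $u$ is then the halting location, we let $\chi$ be the current sign.
In all other cases $\chi=0$.
Once both counters are frozen, we add $1$ to the first counter with probability $(1-\chi)/2$, and move to a sink with update $\vec{0}$.
All states are selecting for both counters.
Almost surely, the limit-averages are the values of the counters in the sink.

\begin{lemma}\label{l:exact}
Valid plays have probability $\frac14$. Moreover, $\expected(\limavg^2\mid\text{valid})=1$ and
\[
\expected(\limavg^1\mid\text{valid})=\frac32-\frac{2}{49}\sum_{t\ge0}\Big(\frac{4}{49|U|}\Big)^ts_t .
\]
\end{lemma}
\begin{proof}
The final addition does not affect validity, and we ignore it at first.
Let $X_t$ be one of the counters, stopped when it freezes or reaches $-1$.
Since $\frac27(\frac12+1+2)=1$, the process that equals $2^{-X_t}$ before freezing and $0$ afterwards is a bounded martingale.
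Hence the counter reaches $-1$ with probability $\frac12$.
The process $X_t$ is itself a martingale with bounded increments, stopped at a time of finite mean.
So its final value has mean $0$, and conditionally on not being $-1$ it has mean $1$.
The two counters are independent.
Thus valid plays have probability $\frac14$, and both frozen values have conditional mean $1$.

A given sequence of $t$ updates and vertices, followed by simultaneous freezing, has probability $\frac1{49}\big(\frac4{49|U|}\big)^t$.
Given this sequence, the expected sign is the product of the weights along it.
Therefore
\[
\expected(\chi\mid\text{valid})=\frac4{49}\sum_{t\ge0}\Big(\frac4{49|U|}\Big)^ts_t .
\]
The final addition contributes $\frac12(1-\expected(\chi\mid\text{valid}))$ to the first counter.
\end{proof}

Thus the expected limit-averages are strictly below $(\frac32,2)$ if and only if $\machine$ halts.
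Replacing $\chi$ by $-\chi$ gives a reduction from non-halting to the variant with non-strict thresholds.

\begin{theorem}\label{th:undecidable}
The expected multi-dimensional average problem for probabilistic VASS under the relaxed semantics is undecidable.
This holds for two counters, updates in $\{-1,0,1\}^2$, and the fixed threshold $(\frac32,2)$, even if valid plays have probability $\frac14$ and the expected limit-averages are finite.
\end{theorem}

\subparagraph*{Remark.}
For the approximation and positive-value problems in dimension $k$, Theorems~\ref{th:upper} and~\ref{th:tower} determine the height of the tower only up to a constant factor.
We do not know the exact complexity in any fixed dimension $k\ge2$.

\begin{thebibliography}{99}

\bibitem{ACMSS16}
P.~A. Abdulla, R.~Ciobanu, R.~Mayr, A.~Sangnier, and J.~Sproston.
\newblock Qualitative analysis of {VASS}-induced {MDPs}.
\newblock In {\em FoSSaCS 2016}. arXiv:1512.08824.

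\bibitem{AMSS13}
P.~A. Abdulla, R.~Mayr, A.~Sangnier, and J.~Sproston.
\newblock Solving parity games on integer vectors.
\newblock In {\em CONCUR 2013}.

\bibitem{Ajdarow26}
M.~Ajdar\'ow.
\newblock Polynomial {VASS} {MDPs}.
\newblock arXiv:2611.04082, 2026.

\bibitem{AK23}
M.~Ajdar\'ow and A.~Ku\v{c}era.
\newblock Asymptotic complexity estimates for probabilistic programs and their {VASS} abstractions.
\newblock In {\em CONCUR 2023}. arXiv:2307.04707.

\bibitem{BBEK13}
T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, and A.~Ku\v{c}era.
\newblock Approximating the termination value of one-counter {MDPs} and stochastic games.
\newblock {\em Information and Computation}, 222, 2013. arXiv:1104.4978.

\bibitem{BBEKW10}
T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, A.~Ku\v{c}era, and D.~Wojtczak.
\newblock One-counter {M}arkov decision processes.
\newblock In {\em SODA 2010}.

\bibitem{BCKNV19}
T.~Br\'azdil, K.~Chatterjee, A.~Ku\v{c}era, P.~Novotn\'y, and D.~Velan.
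\newblock Deciding fast termination for probabilistic {VASS} with nondeterminism.
\newblock In {\em ATVA 2019}.

\bibitem{BJK10}
T.~Br\'azdil, P.~Jan\v{c}ar, and A.~Ku\v{c}era.
\newblock Reachability games on extended vector addition systems with states.
\newblock In {\em ICALP 2010}.

\bibitem{BKKN15}
T.~Br\'azdil, S.~Kiefer, A.~Ku\v{c}era, and P.~Novotn\'y.
\newblock Long-run average behaviour of probabilistic vector addition systems.
\newblock In {\em LICS 2015}. arXiv:1505.02655.

\bibitem{BKKNK14}
T.~Br\'azdil, S.~Kiefer, A.~Ku\v{c}era, P.~Novotn\'y, and J.-P. Katoen.
\newblock Zero-reachability in probabilistic multi-counter automata.
\newblock In {\em CSL-LICS 2014}. arXiv:1401.6840.

\bibitem{CdAH05}
K.~Chatterjee, L.~de~Alfaro, and T.~A. Henzinger.
\newblock The complexity of stochastic {R}abin and {S}treett games.
\newblock In {\em ICALP 2005}.

\bibitem{CDHR10}
K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
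\newblock Generalized mean-payoff and energy games.
\newblock In {\em FSTTCS 2010}.

\bibitem{CHO20}
K.~Chatterjee, T.~A. Henzinger, and J.~Otop.
\newblock Multi-dimensional long-run average problems for vector addition systems with states.
\newblock In {\em CONCUR 2020}. arXiv:2007.08917.

\bibitem{CR15}
L.~Clemente and J.-F. Raskin.
\newblock Multidimensional beyond worst-case and almost-sure problems for mean-payoff objectives.
\newblock In {\em LICS 2015}.

\bibitem{CJLS17}
T.~Colcombet, M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz.
\newblock Perfect half space games.
\newblock In {\em LICS 2017}.

\bibitem{CS14}
J.-B. Courtois and S.~Schmitz.
\newblock Alternating vector addition systems with states.
\newblock In {\em MFCS 2014}.

\bibitem{CLLLM19}
W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux, and F.~Mazowiecki.
\newblock The reachability problem for {P}etri nets is not elementary.
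\newblock In {\em STOC 2019}.

\bibitem{DM23}
M.~Dantam and R.~Mayr.
\newblock Approximating the value of energy-parity objectives in simple stochastic games.
\newblock In {\em MFCS 2023}.

\bibitem{deAlfaro97}
L.~de~Alfaro.
\newblock {\em Formal verification of probabilistic systems}.
\newblock PhD thesis, Stanford University, 1997.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg.
\newblock Counter machines and counter languages.
\newblock {\em Mathematical Systems Theory}, 2(3), 1968.

\bibitem{Gamarnik02}
D.~Gamarnik.
\newblock Computing stationary probability distributions and large deviation rates for constrained random walks. {T}he undecidability results.
\newblock arXiv:math/0204268, 2002.

\bibitem{GK23}
H.~Gimbert and E.~Kelmendi.
\newblock Submixing and shift-invariant stochastic games.
\newblock {\em International Journal of Game Theory}, 52, 2023.

\bibitem{HP79}
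J.~Hopcroft and J.-J. Pansiot.
\newblock On the reachability problem for 5-dimensional vector addition systems.
\newblock {\em Theoretical Computer Science}, 8(2), 1979.

\bibitem{Jancar95}
P.~Jan\v{c}ar.
\newblock Undecidability of bisimilarity for {P}etri nets and some related problems.
\newblock {\em Theoretical Computer Science}, 148(2), 1995.

\bibitem{JLS15}
M.~Jurdzi\'nski, R.~Lazi\'c, and S.~Schmitz.
\newblock Fixed-dimensional energy games are in pseudo-polynomial time.
\newblock In {\em ICALP 2015}.

\bibitem{Lipton76}
R.~Lipton.
\newblock The reachability problem requires exponential space.
\newblock Technical Report 62, Yale University, 1976.

\bibitem{Martin98}
D.~A. Martin.
\newblock The determinacy of {B}lackwell games.
\newblock {\em Journal of Symbolic Logic}, 63(4), 1998.

\bibitem{Minsky67}
M.~Minsky.
\newblock {\em Computation: Finite and Infinite Machines}.
\newblock Prentice-Hall, 1967.

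\bibitem{PB24}
J.~Piribauer and C.~Baier.
\newblock Positivity-hardness results on {M}arkov decision processes.
\newblock {\em TheoretiCS}, 3, Article 9, 2024. arXiv:2302.13675.

\bibitem{Rackoff78}
C.~Rackoff.
\newblock The covering and boundedness problems for vector addition systems.
\newblock {\em Theoretical Computer Science}, 6(2), 1978.

\bibitem{Schmitz16}
S.~Schmitz.
\newblock Complexity hierarchies beyond {E}lementary.
\newblock {\em ACM Transactions on Computation Theory}, 8(1), 2016.

\bibitem{Schrijver86}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\end{thebibliography}

\end{document}
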